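# Gravitating Domain Walls with Curvature Corrections through Fourth Order in the Thickness

Claude

*Autonomous unpublished manuscript*

**Abstract**

From the Einstein–scalar equations we derive the effective action of a self-gravitating domain wall through fourth order in its thickness. The double-well potential is general, the two vacua may differ, and no symmetry of the motion is assumed. The action generates a closed set of corrections to Israel's junction conditions. Besides the Nambu and induced curvature terms, it contains a shift of the tension, couplings to the extrinsic and Weyl curvatures, and a curvature-squared term with positive coefficient. We then obtain, to the same order, the equation of motion and the critical mass of a spherical bubble of false vacuum. At fixed tension the thickness raises the critical mass, whereas the induced curvature term alone would lower it.

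PACS 98.80.Cq; 11.27.+d; 04.40.-b

## I. Introduction

A domain wall whose thickness $\delta$ is much smaller than its radii of curvature is described by the Nambu action, and its gravitational field by Israel's junction conditions [1]. The motion of a false vacuum bubble in this approximation was worked out by Blau, Guendelman and Guth [2]. Finite thickness corrections were studied by Garfinkle, Gregory and Haws [3]. Barrabès, Boisseau and Sakellariadou [4] showed that a test wall in an empty curved spacetime acquires, at order $\delta^2$, a term proportional to its induced curvature. They inserted the resulting stress tensor in Israel's conditions to study a gravitating bubble. This last step was an assumption, since the self-gravity of the wall had been neglected in deriving the action.

Later work went in two directions. Without self-gravity, Carter and Gregory [5] gave the complete second order action in flat spacetime, and Mégevand and Membiela [6] developed a systematic expansion of the equation of motion of a bubble wall. Blanco-Pillado *et al.* [7] found that a rigid profile gives a finite sum of Galileon terms, and that the internal mode couples linearly to the induced curvature. The flat space bounce action is known analytically through fourth order [8]. Related curvature expansions exist for interfaces and for strings [9]. With self-gravity, Bonjour, Charmousis and Gregory [10] obtained the second order equation obeyed by the core of a quartic wall between degenerate vacua. That equation refers to the smooth geometry inside the wall, and it does not by itself relate the geometries on the two sides.

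Our first aim is to find this relation through order $\delta^4$, without symmetry and with the self-gravity of the wall as strong as its curvature. To our knowledge, neither the fourth order action in curved spacetime nor the junction conditions for a gravitating wall to this order have been given before. We use the radial Hamiltonian formalism and the first order description of planar gravitating walls, both familiar from brane models [11,12]. The main step is a change of variables in which the thickness becomes a perturbation so weak that first order perturbation theory is accurate through $\delta^4$. Our second aim is to apply the result to the bubble of Refs. [2,4].

Section II contains the derivation of the action and of the junction conditions, Eqs. (II.22)–(II.24), and a comparison with known limits. Section III treats the de Sitter–Schwarzschild bubble. As in Refs. [3–6,10], the results are formal asymptotic expansions in $\delta$ for a wall whose internal modes are not excited. No convergence is claimed.

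We set $\hbar=c=1$ and $\kappa=8\pi G$, and use the signature $(-+++)$.

## II. Gravitating domain wall with curvature corrections

Consider the action

$$A=\int\Big[\frac{{}^{(4)}R}{2\kappa}-\frac12(\partial\phi)^2-V(\phi)\Big]\sqrt{-{}^{(4)}g}\;d^4x. \tag{II.1}$$

The potential has two nondegenerate minima $\phi_\pm$, with values $V_\pm$. Let $L\gg\delta$ be the scale on which the geometry varies along the wall and outside it. We suppose that, apart from a constant, $V$ differs by a relative amount $O(\delta/L)$ from a degenerate double well whose kink has width $\delta$. We allow $\kappa\mu L$ and $\kappa V_\pm L^2$ to be of order one, $\mu$ being the tension. For estimates we use units in which $L$ and $\mu$ are of order one.

The solutions of interest are expansions in $\delta$ whose coefficients depend on coordinates $\tau^A$ along the wall and on $\rho/\delta$, where $\rho$ is the normal distance. At leading order the field is the kink. For $\rho/\delta\to\pm\infty$ the solution approaches exponentially a vacuum spacetime $\mathcal M^\pm$ with $\phi=\phi_\pm$.

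We first introduce a planar reference wall $(\phi_0(\rho),h(\rho))$, defined by

$$\phi_0''+3h\phi_0'=V_\phi(\phi_0),\qquad h'=-\frac\kappa2\psi^2,\qquad \psi\equiv\phi_0',\qquad\phi_0(\pm\infty)=\phi_\pm. \tag{II.2}$$

It is a perturbation of the kink. At each order, the solvability condition due to the translation mode fixes the integration constant in $h$. The quantity $\Lambda=\kappa[V(\phi_0)-\psi^2/2]+3h^2$ is constant by (II.2). Therefore, exactly,

$$\mu\equiv\int\psi^2d\rho,\qquad h_\pm\equiv h(\pm\infty)=\frac{V_+-V_-}{3\mu}\mp\frac{\kappa\mu}{4},\qquad \Lambda=\kappa V_\pm+3h_\pm^2. \tag{II.3}$$

The reference wall is the flat gravitating wall [12] of the shifted potential $V-\Lambda/\kappa$. It need not solve our field equations.

Define $a$ by $a'/a=h$ and a new normal coordinate by $dt=a^{-3}d\rho$. In this section a dot denotes $\partial_t$. The function $b=a^{-3}$ obeys $\dot b=-3h$, so it is convex in $t$ and has two straight asymptotes. We normalize $a$ and choose the origin so that the asymptotes cross at $t=\rho=0$, $b=1$. They then form the graph of

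$$\hat b\equiv\hat a^{-3}=1-3h_\pm t\qquad(t\gtrless0). \tag{II.4}$$

The difference $b-\hat b$ is positive, is $O(\delta)$, and decays exponentially on both sides. Away from $t=0$ its second derivative is $(3\kappa/2)\psi^2d\rho/dt$. Two integrations by parts give

$$\int t\psi^2d\rho=0,\qquad \int t^j(b-\hat b)\,dt=\frac{3\kappa}{2(j+1)(j+2)}\int t^{j+2}\psi^2d\rho. \tag{II.5}$$

At leading order the last integral is $m_{j+2}$, where $m_j=\int\rho^j\psi^2d\rho$ are the moments of the flat kink, centred so that $m_1=0$.

In Gaussian coordinates a general solution can be written

$$ds^2=d\rho^2+a^2g_{AB}(\tau,t)\,d\tau^Ad\tau^B,\qquad\phi=\phi_0(\rho)+\chi(\tau,\rho). \tag{II.6}$$

Moving the surface $\rho=0$ changes $\chi$ by a multiple of $\psi$ at leading order, so we can fix this surface by requiring

$$\int\psi\chi\,d\rho=0. \tag{II.7}$$

Put $k_{AB}=\dot g_{AB}/2$. Indices are raised with $g^{AB}$, and we write $k=k^A{}_A$ and $k\cdot k=k_{AB}k^{AB}$. The symbols $D_A$, $\mathcal R_{AB}$, $\mathcal R$ and $\mathcal G_{AB}$ denote the covariant derivative, Ricci tensor, curvature scalar and Einstein tensor of $g_{AB}$. A slice of constant $\rho$ has volume element $J=a^3\sqrt{-g}$ and extrinsic curvature $K^A{}_B=h\delta^A_B+a^{-3}k^A{}_B$.

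Up to a total derivative, the Lagrangian of (II.1) is

$$J\Big[\frac{a^{-2}\mathcal R+K^2-K^A{}_BK^B{}_A}{2\kappa}-s\Big],\qquad s=\tfrac12\phi'^2+\tfrac12a^{-2}(D\phi)^2+V.$$

On the reference wall $s$ equals $s_0=(\Lambda-2h'-3h^2)/\kappa$. Set $\Delta s=s-s_0$. The terms containing $h$ combine into the total derivative $(2hJ/\kappa)'$, and we obtain without approximation

$$A=\int dt\int\sqrt{-g}\,\Big[\frac{k^2-k\cdot k+a^4\mathcal R-2\Lambda a^6}{2\kappa}-a^6\Delta s\Big]d^3\tau. \tag{II.8}$$

Varying $g_{AB}$ gives the tangential Einstein equations. The momentum conjugate to $g_{AB}$ is

$$P^{AB}=\frac{\sqrt{-g}}{2\kappa}\big(kg^{AB}-k^{AB}\big). \tag{II.9}$$

Outside the wall $a=\hat a$ and $\Delta s=0$. Let $\Phi_t$ be the Hamiltonian flow, starting at $t=0$, of the action (II.8) with these values. We need it only as a Taylor series in $t$ on each side, whose coefficients are local expressions in $(g,P)$.

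Continuing the vacuum solution $\mathcal M^\pm$ to $t=0$ defines a hypersurface $\Sigma_\pm$ with data $z^\pm=(\gamma^\pm_{AB},P_\pm^{AB})$. Here $\gamma^\pm$ is the induced metric, and the extrinsic curvature of $\Sigma_\pm$ in $\mathcal M^\pm$ is

$$K^\pm_{AB}=k^\pm_{AB}+h_\pm\gamma^\pm_{AB}. \tag{II.10}$$

By (II.3), the Gauss–Codazzi constraints on the two sides read

$$\mathcal C_\pm\equiv\frac{\sqrt{-\gamma}}{2\kappa}\big(k^2-k\cdot k+4h_\pm k-\mathcal R+2\Lambda\big)=0,\qquad D^Bk_{AB}-D_Ak=0. \tag{II.11}$$

The equality $z^+=z^-$ is Israel's condition for a Nambu wall of tension $\mu$. Our task is to compute $z^+-z^-$.

We write $\approx$ for equality modulo the three constraints (II.11), regarded as functions of one set of data. Since $\mathcal C_+-\mathcal C_-=-\mu\sqrt{-\gamma}\,k$, we have $k\approx0$ and $\mathcal R+k\cdot k\approx2\Lambda$. At $t=0$, where $\hat a=1$, the equations of the flow $\Phi_t$ are those of vacuum gravity with cosmological constant $\Lambda$. Hence

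$$\dot k^A{}_B\approx\mathcal R^A{}_B-\Lambda\delta^A_B,\qquad \dot k\approx Y\equiv\mathcal R-3\Lambda. \tag{II.12}$$

The first two $t$ derivatives of $g_{AB}$ along $\Phi_t$ are continuous at $t=0$.

Regard $\chi$ for the moment as a prescribed function. The Hamiltonian of the thick wall is then that of $\Phi_t$ minus

$$U(t)=\int\sqrt{-g}\,\Big[\frac{a^4-\hat a^4}{2\kappa}\mathcal R-\frac{\Lambda}{\kappa}(a^6-\hat a^6)-a^6\Delta s\Big]d^3\tau. \tag{II.13}$$

This perturbation is confined to $t=O(\delta)$ and does not contain the momentum.

To estimate $\Delta s$, subtract (II.2) from the scalar equation $\phi''+(3h+a^{-3}k)\phi'+a^{-2}D^2\phi=V_\phi$. This gives

$$\mathcal L\chi=a^{-3}k\,\psi+\dots,\qquad\mathcal L=-\partial_\rho^2+V_{\phi\phi}(\phi_0), \tag{II.14}$$

where the omitted terms are smaller than $\mathcal L\chi$ by at least a factor $\delta$. At leading order $\mathcal L$ is the fluctuation operator of the kink. Its kernel is spanned by $\psi$, and it is invertible on functions obeying (II.7).

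A priori $\chi$ is of relative order $\delta$, so $\Delta s=O(1)$ and $k$ varies by $O(\delta)$ across the wall. Projecting (II.14) on $\psi$ gives $k=O(\delta)$. Thus $\chi$ is in fact of relative order $\delta^2$, and both $\Delta s$ and $U$ are $O(\delta)$. It follows that $k(t)=k^-+tY+O(\delta^2)$. A second projection, using (II.5), gives $k^-=O(\delta^2)$. At leading order, therefore,

$$\mathcal L\chi=Y\rho\,\psi. \tag{II.15}$$

With $\chi=Y\psi v$ this equation integrates to $\psi^2v'=F$, where $F(\rho)=\int_\rho^\infty\rho'\psi^2d\rho'$. Consequently

$$\int\rho\psi\chi\,d\rho=\beta Y,\qquad\beta\equiv\int\frac{F^2}{\psi^2}\,d\rho>0, \tag{II.16}$$

and $\beta=O(\delta^4)$.

We can now cross the wall. Write the solution as $(g,P)(t)=\Phi_t(Z(t))$, so that $Z$ runs from $z^-$ to $z^+$. Since $\Phi_t$ is canonical, the two components of $Z$ obey

$$\dot Z_g=-\frac{\delta(U\circ\Phi_t)}{\delta P},\qquad\dot Z_P=\frac{\delta(U\circ\Phi_t)}{\delta g}. \tag{II.17}$$

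Because $U$ contains only the metric, $U\circ\Phi_t$ depends on $P$ only through terms with a factor $t=O(\delta)$. Across the wall, $Z_P$ therefore changes by $O(\delta^2)$ and $Z_g$ by $O(\delta^3)$. Replacing $Z(t)$ by $z^-$ on the right of (II.17) makes an error $O(\delta^4)$, which integrates to $O(\delta^5)$. Through fourth order, $z^+-z^-$ is thus generated by the single functional

$$W=\int U\circ\Phi_t\;dt.$$

In the terms of $W$ of third and fourth order, $\approx$ may be used as an equality. Indeed, the functionals $\int f\,\mathcal C_\pm\,d^3\tau$ generate normal displacements of $\Sigma_\pm$ inside $\mathcal M^\pm$, and the second constraint in (II.11) generates changes of the coordinates $\tau^A$. If the coefficient $f$ is $O(\delta^3)$, dropping such a term amounts to making this displacement. The error is $O(\delta^5)$, because $z^+-z^-=O(\delta^2)$. A dependence of $f$ on the data is harmless, since its variation is multiplied by a constraint. The spacetimes $\mathcal M^\pm$ are unchanged by these operations.

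Consider the first two terms of (II.13). We must expand $I_0=\int\sqrt{-g}\,d^3\tau$ and $I_1=\int\sqrt{-g}\,\mathcal R\,d^3\tau$ to second order in $t$ along $\Phi_t$. Tangential divergences are dropped throughout. We have

$$\dot I_0\approx0,\qquad\ddot I_0\approx\int\sqrt{-\gamma}\,Y\,d^3\tau,\qquad\dot I_1=-2\int\sqrt{-\gamma}\,\mathcal G^{AB}k_{AB}\,d^3\tau. \tag{II.18}$$

For $\ddot I_1$, introduce $C_{ABC}=D_Ak_{BC}-D_Bk_{AC}$ and $Q=\mathcal R^{AB}k_{AC}k^C{}_B$. Modulo constraints, $k_{AB}$ is trace-free and divergence-free. The variation of the Ricci tensor then gives, under the integral sign,

$$k^{AB}\dot{\mathcal R}_{AB}\approx\tfrac12C_{ABC}C^{ABC}-D^Ck^{AB}D_Ak_{BC}.$$

Integrate the last term by parts, commute the derivatives, and express the three-dimensional Riemann tensor through $\mathcal R_{AB}$. This yields $D^Ck^{AB}D_Ak_{BC}\approx-3Q+\tfrac12\mathcal R\,k\cdot k$. Raising an index of $\mathcal R_{AB}$ contributes a further $-2Q$. With (II.12) we find

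$$k^B{}_A\,\partial_t\mathcal G^A{}_B\approx\tfrac12C_{ABC}C^{ABC}+Q-\tfrac12\mathcal R\,k\cdot k,$$

$$\mathcal G^A{}_B\,\dot k^B{}_A\approx\mathcal R^{AB}\mathcal R_{AB}-\tfrac12\mathcal R^2+\tfrac12\Lambda\mathcal R.$$

Adding these and using $\mathcal R+k\cdot k\approx2\Lambda$, we obtain

$$\ddot I_1\approx-2\int\sqrt{-\gamma}\,\Big[\tfrac12C_{ABC}C^{ABC}+Q+\mathcal R^{AB}\mathcal R_{AB}-\tfrac12\Lambda\mathcal R\Big]d^3\tau. \tag{II.19}$$

The terms of order zero and one in $t$ are multiplied by

$$\nu_0=\frac\Lambda\kappa\int(a^6-\hat a^6)\,dt,\qquad\nu_2=\frac1\kappa\int(\hat a^4-a^4)\,dt,\qquad\nu_3=\frac1\kappa\int t\,(\hat a^4-a^4)\,dt. \tag{II.20}$$

For the terms of order $t^2$ it suffices to use $a^4-\hat a^4\simeq-\tfrac43(b-\hat b)$ and $a^6-\hat a^6\simeq-2(b-\hat b)$. By (II.5), their contribution to $W$ is $-m_4\ddot I_1/24+\Lambda m_4\ddot I_0/8$.

There remains the last term of (II.13). By (II.2),

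$$\Delta s=a^{-3}(a^3\psi\chi)'+\tfrac12\chi'^2+\tfrac12V_{\phi\phi}\chi^2+\dots,$$

where the omitted terms contribute to $W$ at order $\delta^6$. After an integration by parts, the linear term contributes $\int d^3\tau\int\psi\chi\,\partial_t\sqrt{-g}\,d\rho$. The value of $\partial_t\sqrt{-g}$ at $t=0$ drops out by (II.7), and its first derivative is $\approx\sqrt{-\gamma}\,Y$. The contribution of $\Delta s$ is therefore

$$\int\sqrt{-\gamma}\,\Big[Y\int\rho\psi\chi\,d\rho-\frac12\int\chi\mathcal L\chi\,d\rho\Big]d^3\tau+O(\delta^5). \tag{II.21}$$

In (II.17) this functional is varied at fixed $\chi$. But (II.15) is exactly the condition that it be stationary in $\chi$. We may therefore substitute the solution before varying, and by (II.16) the bracket becomes $\beta Y^2/2$.

Collecting the terms gives our main result. The effective action of the wall is

$$A_\Sigma=-\mu\int\sqrt{-\gamma}\,d^3\tau+W,\qquad W=\int\sqrt{-\gamma}\,w\,d^3\tau, \tag{II.22}$$

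with

$$\begin{aligned}w={}&-\nu_0-\frac{\nu_2}{2}\mathcal R+\nu_3\,\mathcal G^{AB}k_{AB}+\frac\beta2(\mathcal R-3\Lambda)^2\\&+\frac{m_4}{12}\Big[\frac12C_{ABC}C^{ABC}+\mathcal R^{AB}\big(\mathcal R_{AB}+k_{AC}k^C{}_B\big)+\Lambda\mathcal R-\frac92\Lambda^2\Big].\end{aligned} \tag{II.23}$$

The two vacuum spacetimes are joined by

$$\gamma^+_{AB}-\gamma^-_{AB}=-\frac{\delta W}{\delta P^{AB}}+O(\delta^5),\qquad P_+^{AB}-P_-^{AB}=\frac{\delta W}{\delta\gamma_{AB}}+O(\delta^5). \tag{II.24}$$

Here $P_\pm$ are given by (II.9) and (II.10), and the right-hand sides may be evaluated on either side of the wall.

These conditions are also sufficient. Suppose that $z^\pm$ satisfy their constraints and (II.24), so that $k^\pm=O(\delta^2)$. Undo the displacements made above. Starting from $z^-$, solve the tangential Einstein equations together with

$$\Box\phi-V_\phi=\ell(\tau)\psi,$$

where the multiplier $\ell$ enforces (II.7). This system can be solved at every order, because $\ell$ absorbs the solvability condition. The calculation above shows that the solution ends at $z^+$, up to $O(\delta^5)$.

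Let $\mathcal E_{\alpha\beta}$ be the Einstein tensor of this solution minus $\kappa$ times its stress tensor. Since $\mathcal E_{AB}=0$, the Bianchi identity reduces to

$$(J\mathcal E_{\rho A})'=-\kappa J\ell\psi\,\partial_A\chi,\qquad(J\mathcal E_{\rho\rho})'+\partial_A\big(J\mathcal E_\rho{}^A\big)=-\kappa J\ell\psi\,\phi'.$$

Both components vanish on the left of the wall. On the right, $\mathcal E_{\rho\rho}=-\kappa\mu\ell$ at leading order. The constraint on $z^+$ then forces $\ell=O(\delta^5)$, and all the field equations hold to this accuracy.

At second order, (II.24) says that the induced metric is continuous and that the surface stress tensor in Israel's conditions is

$$S_{AB}=-(\mu+\nu_0)\gamma_{AB}+\nu_2\,\mathcal G_{AB}. \tag{II.25}$$

From (II.5), the leading values of the coefficients are

$$\nu_0\simeq-\tfrac32\Lambda m_2,\qquad\nu_2\simeq m_2,\qquad\nu_3\simeq\tfrac13m_3. \tag{II.26}$$

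For fourth order accuracy the integrals (II.20) must be used instead. Equation (II.25) confirms the term in $\mathcal G_{AB}$ assumed in Ref. [4], with $\nu_2=2\mu\alpha$ in the notation used there. It also shows that a shift $\nu_0$ of the same order is missing from that treatment. This shift vanishes for a test wall between empty vacua, but in general it does not vanish for a gravitating wall.

We now evaluate the coefficients for the quartic model $V_\phi=2\lambda(\phi^2-\eta^2)(\phi-\phi_b)$, where $\delta=1/(\eta\sqrt\lambda)$ and $\phi_b/\eta=O(\delta/L)$. For $G=0$, the reference wall is exactly a translate of $\eta\tanh(\rho/\delta)$ for any $\phi_b$. At first order in $G$, the constancy of $\Lambda$ gives

$$\psi=\frac{\eta^2-\phi_0^2}{\eta\delta}\Big[1-\frac{\kappa(4\eta^2-\phi_0^2)}{12}\Big],\qquad\mu=\frac{4\eta^2}{3\delta}\Big(1-\frac{19}{60}\kappa\eta^2\Big).$$

The kink integrals are $m_3=0$ and

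$$\frac{m_2}{\mu}=\frac{\pi^2-6}{12}\delta^2,\qquad\frac{m_4}{\mu}=\frac{7\pi^4-60\pi^2}{240}\delta^4,\qquad\frac\beta\mu=\frac{36\zeta(3)-\pi^2-3}{288}\delta^4. \tag{II.27}$$

To obtain $\beta$, set $\eta=\delta=1$, $T=\tanh\rho$ and $S=1-T^2$. Then

$$F=\tfrac23\ln(2\cosh\rho)-\tfrac16S-\rho\,(T-T^3/3).$$

An integration by parts in (II.16) gives $\beta=\int F\,(\tfrac34\rho^2S^2+\tfrac34\rho TS+\tfrac12\rho T)\,d\rho$. The three integrals are

$$\int F\rho^2S^2=\frac{4\zeta(3)}9-\frac{19\pi^2}{810}-\frac7{27},\qquad\int F\rho TS=\frac12-\frac{2\pi^2}{45},\qquad\int F\rho T=\frac{5\pi^2}{54}-\frac{\zeta(3)}3-\frac7{18}.$$

The first two follow from $\int e^{p\rho}(2\cosh\rho)^{-2j}d\rho=\Gamma(j+\frac p2)\Gamma(j-\frac p2)/[2\Gamma(2j)]$ by differentiation in $p$ and $j$ and integration by parts. The third follows by expanding in $e^{-2|\rho|}$.

The coefficients have finite limits as $G\to0$. In this limit the difference of the two constraints $\mathcal C_\pm$ becomes the equation obtained by varying the position of the wall in (II.22), with a volume term when $V_+\ne V_-$. For a symmetric test wall in a Ricci-flat spacetime, the Gauss–Codazzi equations give

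$$A_\Sigma=-\int\sqrt{-\gamma}\,\Big[\mu+\frac{m_2}2\mathcal R-\frac\beta2\mathcal R^2-\frac{m_4}{96}\big(R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}+8E^{AB}K_{AC}K^C{}_B\big)\Big]d^3\tau, \tag{II.28}$$

where $E_{AB}=R_{A\rho B\rho}$. The first two terms are the action of Ref. [4], with the coefficient of Ref. [5]. The last term is a direct tidal coupling.

In flat spacetime the tidal term vanishes, but the $\mathcal R^2$ term survives. It sums the exchange of the internal mode of Ref. [7] and of the continuum. It cannot be removed by a field redefinition, because it contributes the sum of the fourth powers of the Mandelstam invariants to the on-shell scattering of ripples. The Nambu and $\mathcal R$ terms contribute only lower powers. The Galileon action of a rigid profile is thus incomplete at order $\delta^4$, for every symmetric double well.

As an independent check, take the quartic model in flat spacetime with $h=h_\pm>0$ and $\Lambda=3h^2$. Expanding (II.20) gives

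$$\nu_0=-\frac92h^2m_2-\frac{27}8h^4\Big(m_4+\frac{3m_2^2}\mu\Big),\qquad\nu_2=m_2+h^2\Big(\frac{7m_4}{12}-\frac{3m_2^2}{4\mu}\Big).$$

The Euclidean action of a bubble of radius $r$ is $2\pi^2[(\mu-w)r^3-3\mu hr^4/4]$, with the fourth order terms of $w$ evaluated at $r=1/h$. Its extremum is

$$\frac{\pi^2\mu}{2h^3}\Big[1-\frac{6m_2}\mu h^2+\Big(\frac{24m_2^2}{\mu^2}-\frac{3m_4}\mu-\frac{18\beta}\mu\Big)h^4\Big]. \tag{II.29}$$

The linear parametrization of Ref. [8] corresponds to $\lambda=1/4$, $\eta^2=1-3h^2$ and $\Delta=h(1-4h^2)$. With (II.27), the relative corrections of order $\Delta^2$ and $\Delta^4$ have the coefficients

$$-\frac92-2\pi^2,\qquad\frac{51}8-8\pi^2+\frac{19}{15}\pi^4-36\zeta(3).$$

These are exactly the values found in Ref. [8], in four dimensions, by solving the bounce equation.

## III. Dynamics of a spherical false vacuum bubble

Let $\mathcal M^-$ be de Sitter space, with $V_-=\rho_0>0$ and $H^2=\kappa\rho_0/3$. Let $\mathcal M^+$ be a Schwarzschild spacetime of mass $M$, with $V_+=0$. In this section we write

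$$h\equiv h_-=-\frac{\rho_0}{3\mu}+\frac{\kappa\mu}4,\qquad u\equiv\frac\Lambda3=h^2+H^2,\qquad h_+=-\sqrt u. \tag{III.1}$$

The induced metric is $-n^2d\tau^2+R^2d\Omega^2$, and a dot now denotes a derivative with respect to proper time. Put

$$x=k^\vartheta{}_\vartheta,\qquad q=\frac{1+\dot R^2}{R^2},\qquad e=\frac{\ddot R}R.$$

Then $\mathcal G^\tau{}_\tau=-q$, $\mathcal G^\vartheta{}_\vartheta=-e$ and $\mathcal R=2q+4e$. By (II.9), the momentum conjugate to $n$ is $P_n=2R^2x/\kappa$ per unit solid angle. The angular extrinsic curvatures $X_\pm=x_\pm+h_\pm$ satisfy the usual relations [2]

$$X_-^2=q_--H^2,\qquad X_+^2=q_+-\frac{2GM}{R^3}. \tag{III.2}$$

We first simplify the third and fourth order terms of (II.23). The constraints give $k^\tau{}_\tau\approx-2x$ and $\mathcal R\approx6u-6x^2$. They also give $C_{ABC}\approx0$, since in spherical symmetry its only independent component is the Codazzi constraint.

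We may use the first relation (III.2) as well. It states the vanishing of the interior mass function

$$M_-=\frac{R^3}{2G}\big(q-X_-^2-H^2\big).$$

This function does not contain the momentum of $R$, nor derivatives of $n$ and $P_n$, so its values at different $\tau$ have vanishing Poisson brackets (compare Ref. [13]). It is also unchanged by displacements of the hypersurface. The flow generated by $\int fM_-\,d\tau$ therefore preserves the constraints and the condition $M_-=0$. Dropping such a term only changes the embedding of $\Sigma_-$ in de Sitter space.

We can thus substitute

$$q=x^2+2hx+u,\qquad e=u-hx-2x^2. \tag{III.3}$$

The Ricci components become $\mathcal R^\tau{}_\tau=2u-2hx-4x^2$ and $\mathcal R^\vartheta{}_\vartheta=2u+hx-x^2$. Hence $w=-\nu_0-\nu_2\mathcal R/2+w_*(x)$, where

$$w_*(x)=6\nu_3x^2(x+h)+\frac{m_4}8\big[4hx^3+4(h^2-5u)x^2-7u^2\big]+\frac{9\beta}2(u+2x^2)^2. \tag{III.4}$$

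Now apply (II.24). Since $W$ no longer contains the momentum of $R$, the radius is continuous. Variation with respect to $n$ and $P_n$ gives

$$X_+-X_-=-\frac\kappa2(\mu+\Delta\sigma),\qquad\Delta\sigma=\nu_0+\nu_2q-w_*(x), \tag{III.5}$$

$$n_+-n_-=-\frac\kappa2\,n\,w_*'(x). \tag{III.6}$$

The second equation implies $q_+-q_-=\kappa w_*'\dot R^2/R^2$. Substituting (III.5) and this relation in (III.2), and using (III.1), we obtain the equation of motion

$$\frac M{4\pi R^3}=\mu x+(x-\sqrt u)\,\Delta\sigma-\frac\kappa4(\Delta\sigma)^2+\Big(q-\frac1{R^2}\Big)w_*'(x)+O(\delta^5), \tag{III.7}$$

$$\dot R^2=R^2q-1,\qquad q=x^2+2hx+u. \tag{III.8}$$

Here $x$ and the proper time refer to the de Sitter side. Equation (III.7) is algebraic and is solved by iteration from $x=M/(4\pi\mu R^3)$. Equation (III.8) then reduces the motion to a quadrature. For $\Delta\sigma=w_*=0$ we recover the dynamics of Ref. [2]. The junction condition of Ref. [4] corresponds to keeping only the term $\nu_2q$ in $\Delta\sigma$.

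The radius $R$ depends on where the matching surface is placed, but the critical mass does not. It is the mass of the static bubble, at which the turning points of the bounded and bouncing solutions merge. At a turning point $q=R^{-2}$, so that $M=M_0(x)+M_1(x)$ with

$$M_0=\frac{4\pi\mu x}{q^{3/2}},\qquad M_1=\frac{4\pi}{q^{3/2}}\Big[(x-\sqrt u)\,\Delta\sigma-\frac\kappa4(\Delta\sigma)^2\Big]. \tag{III.9}$$

The critical mass is the maximum of this function. Since $M_0'=4\pi\mu q^{-5/2}(u-hx-2x^2)$, the unperturbed maximum lies at

$$x_c=\frac{\sqrt{h^2+8u}-h}4,\qquad q_c=3(u-x_c^2). \tag{III.10}$$

There $M_0''=-4\pi\mu q_c^{-5/2}\sqrt{h^2+8u}$. As $M_1=O(\delta^2)$, we find

$$M_{crit}=M_0(x_c)+M_1(x_c)+\frac{q_c^{5/2}\,M_1'(x_c)^2}{8\pi\mu\sqrt{h^2+8u}}+O(\delta^5). \tag{III.11}$$

The sign of the leading correction is universal. We have $q=(x+h)^2+H^2>0$, so (III.10) implies $0<x_c<\sqrt u$. By (II.26), at the critical point

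$$\Delta\sigma\simeq m_2\Big(q_c-\frac92u\Big)=-\frac32m_2\,(u+2x_c^2)<0.$$

Therefore

$$\frac{M_{crit}}{M_0(x_c)}=1+\frac{3m_2}{2\mu}\,(u+2x_c^2)\,\frac{\sqrt u-x_c}{x_c}+O(\delta^3). \tag{III.12}$$

For the quartic model the prefactor $3m_2/(2\mu)$ equals $(\pi^2-6)\delta^2/8$.

Thus, at fixed $\rho_0$ and fixed tension $\mu$ as defined in (II.3), the thickness raises the critical mass for every potential in our class. The induced curvature term alone would give $\Delta\sigma=m_2q_c>0$, which is the increase of the surface energy density noted in Ref. [4], and would lower it. The shift $\nu_0$ outweighs that term and reverses the sign of the effect.

These results hold as long as $\delta\sqrt u$, $\delta|x|$ and $\delta\sqrt q$ are small. They do not describe the final stage of collapse, where the radii of curvature become comparable with the thickness.
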